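\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tX}{\widetilde X}
\newcommand{\red}{\mathrm{red}}
\newcommand{\nnc}{\mathrm{nnc}}
\newcommand{\Mus}{Musta\c{t}\u{a}}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\title{A closed formula for the spectrum and the\\ jumping coefficients of an arrangement}
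\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Budur and Saito proved that the jumping coefficients and the spectrum of a hyperplane arrangement are combinatorial invariants. We give a closed formula for the spectrum, valid in every dimension, for all multiplicities and all exponents. It is a signed sum, over chains of edges, of products of binomial coefficients. It gives an explicit test for the jumping coefficients, and shows that the whole spectrum of a reduced arrangement depends only on its weak combinatorial data. In dimension 3 we list the jumping coefficients of all reduced arrangements: a criterion proposed by \Mus\ holds with exactly one exception. Finally we extend the invariance theorem to all sums of products of ideals of linear subspaces, and to the general elements of such ideals.
\end{abstract}

\section*{Introduction}

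Let $D=\sum_im_iD_i$ be a central essential hyperplane arrangement in $X=\C^n$ with arbitrary multiplicities $m_i\ge1$, and let $f$ be its defining polynomial, of degree $d$. Write $\cS(D)$ for the set of \emph{edges}, that is, of intersections of nonempty families of the $D_i$. For an edge $V$, let $\gamma(V)$ be its codimension, $\mu_\red(V)$ the number of $D_i$ containing it, and $\mu(V)$ the sum of their multiplicities. The edges along which $D$ fails to have normal crossings form the set
\[
\cS(D)^\nnc=\{V\in\cS(D)\mid\mu_\red(V)>\gamma(V)\}.
\]

The \emph{jumping coefficients} of $D$ are the numbers $\alpha>0$ at which the multiplier ideal $\cJ(f^\alpha)$ drops. The \emph{spectrum} $\sum_\alpha n_{f,\alpha}t^\alpha$ records the Hodge filtration and the monodromy of the Milnor cohomology, see (1.2). Budur and Saito \cite[Theorem~1]{BS} proved that both are determined by the poset $\cS(D)$ and the function $\mu$, which answered a question of \Mus\ \cite{Mu}. Their proofs, and the formulas of Budur \cite{Bu1,Bu2}, reduce $n_{f,\alpha}$ to an induction or to a Riemann--Roch computation in the cohomology ring of a wonderful model. Explicit answers have been obtained for $n=3$ (see \cite[Theorem~3]{BS}, and \cite{Yo2} for multiplicities), and for reduced arrangements with $n=4$ (partly in \cite[Theorem~4]{BS}, fully by Yoon \cite{Yo1}). Our first result gives the answer in general.

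Let $\cS$ be a finite set of proper subspaces of $X$, let $u,v$ be integer-valued functions on $\cS\cup\{0\}$, and put $u(X)=v(X)=0$. For $p,q\ge0$ with $p+q=n-1$ define
\[
N_{p,q}(\cS,u,v)=\sum_{V_\bullet}(-1)^s\sum_{p_\bullet,q_\bullet}\ \prod_{j=1}^{s+1}
\binom{u(V_j)-u(V_{j-1})}{p_j}\binom{v(V_j)-v(V_{j-1})}{q_j}.\tag{0.1}
\]
The first sum is over the chains $X=V_0\supsetneq V_1\supsetneq\dots\supsetneq V_s\supsetneq V_{s+1}=0$ with $s\ge0$ and $V_1,\dots,V_s\in\cS$. The second is over the integers $p_j,q_j\ge0$ $(1\le j\le s+1)$ such that
\[
\sum_jp_j=p,\qquad\sum_jq_j=q,\qquad\sum_{i\le j}(p_i+q_i)\ge\gamma(V_j)\quad(1\le j\le s).
\]
Here $\binom aj=a(a-1)\cdots(a-j+1)/j!$ for every $a\in\ZZ$.

\begin{stm}{Theorem 1.}
Let $\alpha=k/d$ with $k\in[1,d]\cap\ZZ$. For an edge $V$ put
\begin{gather*}
a(V)=\sum_{D_i\supset V}\bigl(\alpha m_i+1-\lceil\alpha m_i\rceil\bigr),\\
u(V)=\lceil a(V)\rceil-1,\qquad v(V)=\mu_\red(V)-\lceil a(V)\rceil-\delta_{V,0}.
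\end{gather*}
Then for $p+q=n-1$ and $\alpha+q<n$ we have
\[
n_{f,\alpha+q}=N_{p,q}\bigl(\cS(D)^\nnc,u,v\bigr).
\]
All other coefficients of the spectrum are zero.
\end{stm}

If $D$ is reduced, then $a(V)=k\mu(V)/d$, and the chain with $s=0$ contributes $\binom{k-1}p\binom{d-k-1}q$. For $n=3$ each multiple point $V$ adds $-\binom{u(V)}p\binom{v(V)}q$, and for $n=4$ the chains with $s\le2$ give the formulas of \cite{BS} and \cite{Yo1}.

The \emph{weak combinatorial data} of $D$ consist of the poset $\cS(D)^\nnc$ with the functions $\gamma$ and $\mu$. By \cite[Theorem~2]{BS} they determine $n_{f,\alpha}$ if $D$ is reduced and $\alpha\in(0,1]\cup(n-1,n)$. In the remaining range that theorem also uses the incidences between edges and hyperplanes. Theorem~1 shows that these are never needed.

\begin{stm}{Corollary 1.}
If $D$ is reduced, its whole spectrum is determined by the weak combinatorial data. More precisely, for fixed $n$ and $d$, each $n_{f,\alpha}$ is an affine linear function of the numbers of chains in $\cS(D)^\nnc$ with prescribed codimensions and multiplicities.
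\end{stm}

For $\alpha<1$ the formula has a shorter form. For a finite poset $\Pi$, let $\varepsilon(\Pi)$ be the sum of $(-1)^{\#C}$ over its chains $C$, the empty chain included. This is 1 minus the Euler characteristic of the order complex.

\begin{stm}{Corollary 2.}
Let $\alpha\in(0,1)$, and let $W$ be an edge of codimension $r$ with $\alpha\mu(W)\in\ZZ$. Let $f_{X/W}$ define the arrangement induced on $X/W$ by the $m_iD_i$ with $D_i\supset W$. Then
\[
n_{f_{X/W},\alpha}=\sum_{0<i_1<\dots<i_{r-1}<\alpha\mu(W)}
\varepsilon\bigl(\{V\in\cS(D)\mid V\supsetneq W,\ \alpha\mu(V)>i_{\gamma(V)}\}\bigr).
\]
The number $\alpha$ is a jumping coefficient of $D$ if and only if this sum is nonzero for some such $W$.
\end{stm}

One would like to know exactly when the sum vanishes. For reduced arrangements in $\C^3$, \Mus\ \cite[Question~2.7]{Mu} asked whether a point of too high multiplicity is the only obstruction. Budur and Saito \cite[Example~3.6]{BS} found a counterexample, the \emph{non-Fano arrangement} $(x^2-y^2)(x^2-z^2)(y^2-z^2)z=0$ with $\alpha=5/7$. We prove that there is no other.

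\begin{stm}{Theorem 2.}
Assume $D$ is reduced and $n=3$. Let $m_P$ be the multiplicities of the singular points $P$ of $\PP(D)\subset\PP^2$, and let $m=\max_Pm_P$. For $3\le k<d$ we have
\[
n_{f,k/d}\ne0\iff m\le(k-1)d/k,
\]
except that $n_{f,5/7}=0$ if $D$ is linearly equivalent to the non-Fano arrangement. Hence the set of jumping coefficients of $D$ in $(0,1)$ is
\[
\bigcup_P\{j/m_P\mid2\le j<m_P\}\ \cup\ \{k/d\mid3\le k<d,\ k(d-m)\ge d\},
\]
with $5/7$ removed in the non-Fano case.
\end{stm}

For $n\ge4$ we do not obtain such a list. Corollary~2 is an exact test, but it involves cancellation, see Example~(3.3).

Our last result extends the invariance theorem itself to a larger class of singularities.

\begin{stm}{Theorem 3.}
Let $W_1,\dots,W_N$ be proper subspaces of $X$ with ideals $I_1,\dots,I_N\subset\C[X]$, and let
\[
\fa=\fa_1+\dots+\fa_\ell,\qquad\fa_k=I_1^{e_{k1}}\cdots I_N^{e_{kN}}\ne\C[X]\qquad(e_{ki}\in\ZZ_{\ge0}).
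\]
Let $g$ be a general linear combination of a finite system of generators of $\fa$. Then the Hilbert functions of the ideals $\cJ(\fa^\alpha)$, the jumping coefficients of $\fa$ and of $g$, and the spectrum of $g$ at $0$ depend only on $n$, the exponents $e_{ki}$, and the codimensions of the intersections $\bigcap_{i\in A}W_i$ for $A\subset\{1,\dots,N\}$.
\end{stm}

The case where $\ell=1$ and the $W_i$ are hyperplanes is \cite[Theorem~1]{BS}. The class also contains the monomial ideals, whose multiplier ideals were computed by Howald \cite{Ho}, and every ideal generated by products of linear forms. Intersections of ideals cannot be allowed in addition to sums and products, see (5.5). The Hilbert functions in Theorem~3 are given explicitly by (5.1.1) and (5.2.2). For the spectrum of $g$ the proof follows the Riemann--Roch strategy of \cite{Bu1,BS}, and gives an algorithm rather than a closed formula.

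Theorem~1 comes from a formula for the Euler characteristic of logarithmic forms, twisted by any line bundle, on the wonderful model of any subspace arrangement. We show that the associated Hilbert series satisfy a congruence and a degree bound, and that these two conditions determine them. The congruence adapts the locality argument of Solomon and Terao \cite{ST}. The degree bound is analogous to the Newton polytope property of twisted motivic Chern classes \cite{KW}. The untwisted equivariant class of a hyperplane arrangement was computed by Dirks and \Mus\ \cite{DM}. A different formula for line bundles alone, in the hyperplane case, is in \cite{LLPP}. Signed sums over chains of flats of a shape similar to (0.1) occur for valuative matroid invariants, see \cite{FSS} and the work of Derksen--Fink and Ferroni discussed there.

Section~1 collects the facts that we use. Section~2 proves the Riemann--Roch formula, and Section~3 deduces Theorem~1 and its corollaries. Theorems~2 and~3 are proved in Sections~4 and~5.

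\section*{1. Preliminaries}

\sub{1.1. Wonderful models.}
Let $\cS$ be a finite set of proper subspaces of $X$, closed under intersection and containing $0$. Put $\bS=\cS\cup\{X\}$, and let $V\vee V'$ be the smallest member of $\bS$ containing $V$ and $V'$. Blow up the proper transforms of the members of $\cS$ in order of increasing dimension to get $\tX\to X$. Do the same with the $\PP(V)$, $V\ne0$, to get $Y\to\PP(X)$. On either variety, let $E_V$ be the divisor corresponding to $V$ (the proper transform if $V$ is a hyperplane), and let $E=\sum E_V$. Let $H$ be the pull-back to $Y$ of a hyperplane, and let $I_V$ be the ideal of $V$. The following facts are standard, see \cite{DP}, \cite[Theorem~1.3]{Li} and \cite[Section~2]{BS}.

\begin{enumerate}
\item[(a)] $\tX$ and $Y$ are smooth and $E$ has simple normal crossings. A family of divisors $E_V$ has a common point if and only if the $V$ form a chain.
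\item[(b)] $\tX$ is the blow-up of $\prod_{V\in\cS}I_V$, and $I_V\cO_{\tX}=\cO_{\tX}(-\sum_{W\subset V}E_W)$.
\item[(c)] $\tX$ is the total space of $\cO_Y(-H)$. The zero section is $E_0$, and the other $E_V$ are pulled back from $Y$.
\item[(d)] When the proper transform of $\PP(V)$ is about to be blown up, it is the zero scheme of the $\gamma(V)$ sections of $\cO(H-\sum_{0\ne W\subsetneq V}E_W)$ given by linear equations of $V$. Indeed, each earlier center is contained in the proper transform of $\PP(V)$ or disjoint from it.
\end{enumerate}

For $V\in\cS$, the set $\cS_V=\{W/V\mid W\in\cS,\ W\supset V\}$ is of the same kind in $X/V$. Let $Y_V$ be its projective model, and let $\tX_V$ be the product of its affine model with $V$. Put $\tX_X=X$, with empty boundary. By (b), $\tX_V$ is the blow-up of $X$ along $\prod_{W\supset V}I_W$. So for $V\subset V'$ there is a proper birational morphism $\tX_V\to\tX_{V'}$, under which logarithmic forms pull back to logarithmic forms. It is an isomorphism of pairs over the complement of those $W\in\cS$ which contain $V$ and do not contain $V'$.

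\sub{1.2. Spectrum.}
For a function $g$ on $X$ with Milnor fiber $M_g$ at $0$, one sets
\[
n_{g,\beta}=\sum_j(-1)^{j-n+1}\dim\mathrm{Gr}_F^{\lfloor n-\beta\rfloor}\widetilde H^j(M_g,\C)_{\exp(-2\pi i\beta)},
\]
where the subscript denotes an eigenspace of the semisimple part of the monodromy. For the arrangement $D$, take $\cS=\cS(D)$ in (1.1). By \cite[(1.4) and Proposition~1.5]{BS}, $n_{f,\beta}=0$ unless $\beta\in(0,n)$ and $d\beta\in\ZZ$. Moreover, for $\alpha=k/d\in(0,1]$, $p+q=n-1$ and $\alpha+q<n$,
\[
n_{f,\alpha+q}=(-1)^q\chi\Bigl(Y,\Omega_Y^p(\log E)\otimes\cO_Y\bigl(kH-\sum_{V\ne0}\lceil\alpha\mu(V)\rceil E_V\bigr)\Bigr).\tag{1.2.1}
\]
The divisor used there is $(k-d)H+\sum\lfloor(1-\alpha)\mu(V)\rfloor E_V$. It is linearly equivalent to ours because $dH\sim\sum\mu(V)E_V$.

Let $\alpha\in(0,1)$. Then $n_{f,\alpha}\ge0$ by \cite[Theorem~5]{BS}. By \cite[Proposition~1]{BS}, $\alpha$ is a jumping coefficient of $D$ if and only if $n_{f_{X/W},\alpha}\ne0$ for some edge $W$. (The edges omitted there give reduced normal crossing divisors, for which this number is zero.)

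\sub{1.3. Multiplier ideals.}
Let $\fc=\prod\fb_k^{\lambda_k}$ be a formal product of nonzero ideals of $\C[X]$ with real exponents $\lambda_k\ge0$. Let $Z\to X$ be a log resolution with $\fb_k\cO_Z=\cO_Z(-G_k)$. Then $\cJ(\fc)\subset\C[X]$ is the space of sections of $\cO_Z(K_{Z/X}-\lfloor\sum\lambda_kG_k\rfloor)$. It is homogeneous if the $\fb_k$ are. This line bundle has no higher cohomology, by the local vanishing theorem \cite[Theorem~9.4.1]{La}. Real exponents cause no difficulty, since they can be increased slightly without changing the line bundle.

\sub{1.4. Local families.}
Let $R=\Q(y)[[z]]$. A family $(\kappa_V)_{V\in\bS}$ of elements of $R$ can be written uniquely as
\[
\kappa_V=\sum_{W\in\bS,\ W\supset V}C_W.\tag{1.4.1}
\]
We call it \emph{local} if $C_W\in z^{\gamma(W)}R$ for all $W$. The product of two local families is local. Indeed, the term indexed by $U$ for the product is $\sum_{W\cap W'=U}C_WC'_{W'}$, and $\gamma(W\cap W')\le\gamma(W)+\gamma(W')$.

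\section*{2. A Riemann--Roch formula for wonderful models}

In this section $\cS$ is any set of subspaces as in (1.1).

\begin{stm}{2.1. Theorem.}
Let $c\in\ZZ^{\cS}$. Let $\nu(V)$ be the number of hyperplanes in $\cS$ which contain $V$, and put $u(V)=c_V-1$ and $v(V)=\nu(V)-c_V-\delta_{V,0}$. Then for $p+q=n-1$
\[
\chi\Bigl(Y,\Omega_Y^p(\log E)\otimes\cO_Y\bigl(c_0H-\sum_{V\ne0}c_VE_V\bigr)\Bigr)=(-1)^qN_{p,q}(\cS,u,v).
\]
\end{stm}

\sub{2.2. Hilbert series.}
For $V\in\cS$ put
\[
P_V(j)=\sum_py^p\,\chi\Bigl(Y_V,\Omega^p_{Y_V}(\log E)\otimes\cO\bigl(jH-\sum_{W\supsetneq V}c_WE_W\bigr)\Bigr).
\]
By Riemann--Roch this is a polynomial in $j$ and $c$, of degree less than $\gamma(V)$ in $j$. We have to compute $P_0(c_0)$. For $V\in\bS$, consider on $\tX_V$ the bundle
\[
\cF_V^p=\Omega^p_{\tX_V}(\log E)\otimes\cO\bigl(-\sum_{W\supset V}c_WE_W\bigr).
\]
It is a $\C^*$-stable subsheaf of the rational $p$-forms. We grade its cohomology so that linear functions and their differentials have degree 1, and put
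\[
h_V=\sum_{p,i,j}(-1)^i\dim H^i(\tX_V,\cF_V^p)_j\ y^pt^j,\qquad z=\frac{1-t}{1+yt}.
\]
The polynomial forms on a vector space of dimension $r$ have the series $z^{-r}$. In particular $h_X=z^{-n}$.

Let $\rho:\tX\to Y$ be the projection in (1.1)(c). Contraction with the Euler vector field gives exact sequences of degree zero
\[
0\to\rho^*\Omega_Y^p(\log E)\to\Omega^p_{\tX}(\log E)\to\rho^*\Omega_Y^{p-1}(\log E)\to0.
\]
The morphism $\rho$ is affine, and $\rho_*\cO(-c_0E_0)=\bigoplus_{j\ge c_0}\cO_Y(jH)$. Apply this to $\cS_V$ and use the K\"unneth formula. We find that the graded pieces in the definition of $h_V$ are finite dimensional, and that
\[
h_V=z^{-\dim V}(1+y)\sum_{j\ge c_V}P_V(j)t^j\qquad(V\in\cS).\tag{2.2.1}
\]
Put $\kappa_V=z^nh_V$, so that $\kappa_X=1$. The rational function $\kappa_V$ depends only on $\cS_V$ and the restriction of $c$ to it. We expand it in $z$ by substituting $t=(1-z)/(1+yz)$, which is a unit of $R$.

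\begin{stm}{2.3. Lemma.}
For $V\in\cS$ we have $\kappa_V=(1-z)^{c_V}(1+yz)^{1-c_V}R_V(z)$, where $R_V$ is a polynomial in $z$ of degree less than $\gamma(V)$ and $R_V(1)=P_V(c_V)$. In particular $\kappa_V\in R$. Each coefficient of $\kappa_V$ is a polynomial in $c$ over $\Q(y)$.
\end{stm}

\noindent\emph{Proof.}
Let $r=\gamma(V)$. Since $\deg P_V<r$, we have $\sum_{j\ge c_V}P_V(j)t^j=t^{c_V}Q(t)/(1-t)^r$, where $Q=\sum_{i<r}Q_it^i$ and $Q_0=P_V(c_V)$. The $Q_i$ are polynomials in $c$. Thus $\kappa_V=(1+y)t^{c_V}Q(t)/(1+yt)^r$. From the identities
\[
\frac1{1+yt}=\frac{1+yz}{1+y},\qquad\frac t{1+yt}=\frac{1-z}{1+y}
\]
we obtain all the assertions, with $R_V=(1+y)^{1-r}\sum_{i<r}Q_i(1-z)^i(1+yz)^{r-1-i}$.

\begin{stm}{2.4. Proposition.}
The family $(\kappa_V)$ is local.
\end{stm}

\noindent\emph{Proof.}
Define $C_W$ by (1.4.1). It is enough to prove $C_0\in z^nR$, since this can then be applied to each $\cS_W$. Define integers $b_W$ $(W\in\cS)$ by $c_V=\sum_{W\supset V}b_W$. By Lemma~(2.3) the coefficients of $C_0$ are polynomials in the $b_W$. So we may assume that $b_W\le0$ for all $W$.

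Fix $p$, and let $\cG_V$ be the pull-back of $\cF_V^p$ to $\tX$. By (1.1)(b), it is the tensor product of the pull-back of $\Omega^p_{\tX_V}(\log E)$ with the invertible fractional ideal $\prod_{W\supset V}(I_W\cO_{\tX})^{b_W}$. Both factors increase when $V$ decreases. Hence $\cG_{V'}\subset\cG_V$ for $V\subset V'$, as subsheaves of the rational $p$-forms. Since $\tX\to\tX_V$ is a proper birational morphism of smooth varieties, $\cG_V$ and $\cF_V^p$ have the same graded cohomology.

For $A\subset\bS\setminus\{0\}$ put $V_A=\bigvee_{V\in A}V$, with $V_\emptyset=0$. The inclusions, with the usual signs, define an equivariant complex $K^\bullet$ with
\[
K^{-i}=\bigoplus_{\#A=i}\cG_{V_A}.
\]
Let $x\in X\setminus\{0\}$, and let $U\ne0$ be the smallest member of $\bS$ containing $x$. A member of $\cS$ which contains $V$ and $x$ contains $V\vee U$. By the end of (1.1), we therefore have $\cG_{V\vee U}=\cG_V$ over a neighborhood of $x$, for every $V$. Pairing $A$ with $A\cup\{U\}$ for $U\notin A$, we see that over this neighborhood $K^\bullet$ is the cone of an isomorphism.

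So the cohomology sheaves of $K^\bullet$ are coherent and supported on the projective variety $E_0$, and its hypercohomology is finite dimensional. Summing over $p$, we conclude that $\sum_A(-1)^{\#A}h_{V_A}$ is a Laurent polynomial in $t$. Hence
\[
\sum_A(-1)^{\#A}\kappa_{V_A}\in z^nR.
\]
The coefficient of $C_W$ on the left is the sum of $(-1)^{\#A}$ over the subsets $A$ of $\{V\in\bS\mid0\ne V\subset W\}$. It equals 1 for $W=0$ and 0 otherwise. So the left side is $C_0$, and the proposition follows.

\sub{2.5. Proof of Theorem (2.1).}
For a hyperplane $L\in\cS$, the family equal to $(1-z)^{-1}$ if $V\subset L$ and to 1 otherwise is local. By (1.4) and Proposition~(2.4), the family $\kappa'_V=(1-z)^{-\nu(V)}\kappa_V$ is local. Write $\kappa'_V=\sum_{W\supset V}C'_W$, and put
\[
g_V=(1+yz)^{c_V-1}(1-z)^{\nu(V)-c_V}\quad(V\in\cS),\qquad g_X=1,\qquad B_V=g_VC'_V.
\]
Then $B_X=1$, and Lemma~(2.3) says that
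\[
R_V=B_V+\sum_{W\supsetneq V}\frac{g_V}{g_W}B_W\qquad(V\in\cS).\tag{2.5.1}
\]
Let $\tau_r$ be the operator deleting the terms of degree less than $r$ in $z$. Since $\deg R_V<\gamma(V)$ and $B_V\in z^{\gamma(V)}R$, we get
\[
B_V=-\sum_{W\supsetneq V}\tau_{\gamma(V)}\Bigl(\frac{g_V}{g_W}B_W\Bigr).\tag{2.5.2}
\]
Next, $P_0(c_0)=R_0(1)$ is the coefficient of $z^{n-1}$ in $R_0/(1-z)$. Since $B_0\in z^nR$, by (2.5.1) it is the coefficient of $z^{n-1}$ in
\[
\sum_{W\ne0}\frac{g_0}{(1-z)g_W}B_W.
\]
Substitute (2.5.2) repeatedly. This gives the sum, over the chains in (0.1), of
\[
(-1)^sG_{s+1}\,\tau_{\gamma(V_s)}\Bigl(G_s\cdots\tau_{\gamma(V_2)}\bigl(G_2\,\tau_{\gamma(V_1)}(G_1)\bigr)\Bigr),
\]
where $G_j=(1+yz)^{u(V_j)-u(V_{j-1})}(1-z)^{v(V_j)-v(V_{j-1})}$. Choose the term $(yz)^{p_j}(-z)^{q_j}$ in each $G_j$. The truncations impose exactly the inequalities following (0.1). So the coefficient of $y^pz^{n-1}$ is $(-1)^qN_{p,q}(\cS,u,v)$, as required.

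\section*{3. Proofs of Theorem 1 and Corollaries 1--2}

\sub{3.1. Proofs of Theorem 1 and Corollary 1.}
Take $\cS=\cS(D)$, so that $\nu=\mu_\red$, and put
\[
c_V=\lceil a(V)\rceil=\lceil\alpha\mu(V)\rceil-\sum_{D_i\supset V}(\lceil\alpha m_i\rceil-1).
\]
Since $H\sim\sum_{0\ne V\subset D_i}E_V$ for each $i$, the divisor in (1.2.1) is linearly equivalent to $c_0H-\sum_{V\ne0}c_VE_V$. Theorem~(2.1) gives $n_{f,\alpha+q}=N_{p,q}(\cS(D),u,v)$.

It remains to discard the edges outside $\cS(D)^\nnc$. The numbers $a(D_i)$ lie in $(0,1]$, and $v(V)=\lfloor\sum_{D_i\supset V}(1-a(D_i))\rfloor$ for $V\ne0$. So the upper entries of the binomial coefficients in (0.1) are nonnegative for $j\le s$. A nonzero term therefore satisfies
\[
\gamma(V_j)\le\sum_{i\le j}(p_i+q_i)\le u(V_j)+v(V_j)=\mu_\red(V_j)-1\qquad(1\le j\le s),
\]
and so $V_j\in\cS(D)^\nnc$. This proves Theorem~1. If $D$ is reduced, then $u(V)$ and $v(V)$ for $V\ne0$ depend only on $\alpha$ and $\mu(V)$, while $u(0)=k-1$ and $v(0)=d-k-1$. Corollary~1 follows.

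\sub{3.2. Proof of Corollary 2.}
Let $\cS$ be arbitrary, and suppose that $0\le u(V)\le u(W)$ whenever $V\supset W$. For $q=0$ the inner sum in (0.1) counts the subsets $\{i_1<\dots<i_{n-1}\}$ of $[1,u(0)]\cap\ZZ$ having at least $\gamma(V_j)$ elements in $[1,u(V_j)]$ for each $j\le s$. This condition means that $i_{\gamma(V_j)}\le u(V_j)$. Exchanging the two sums, we get
\[
N_{n-1,0}(\cS,u,v)=\sum_{0<i_1<\dots<i_{n-1}\le u(0)}\varepsilon\bigl(\{V\in\cS\setminus\{0\}\mid i_{\gamma(V)}\le u(V)\}\bigr).\tag{3.2.1}
\]
Now apply Theorem~(2.1) directly to (1.2.1), with $c_V=\lceil\alpha\mu(V)\rceil$. For an integer $i$, the inequality $i\le c_V-1$ means $i<\alpha\mu(V)$. This gives the formula for $W=0$, and the general case follows by replacing $f$ with $f_{X/W}$. The last assertion follows from (1.2).

\sub{3.3. Example.}
Let $D$ be the essential braid arrangement in $\C^4$, with $d=10$. The nonzero members of $\cS(D)^\nnc$ are ten planes of multiplicity 3, five lines of multiplicity 6, each lying on four of the planes, and ten lines of multiplicity 4, each lying on one of them. For $\alpha=7/10$ the values of $u$ on them are $2,4,2$, and $u(0)=6$. Hence
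\[
n_{f,7/10}=\tbinom63-5\tbinom43-10\,(6-2)+20\,(4-2)=0.
\]
No nonzero edge has multiplicity divisible by 10, so $7/10$ is not a jumping coefficient. In the same way one finds $n_{f,6/10}=n_{f,8/10}=5$.

\section*{4. Proof of Theorem 2}

\sub{4.1. Reduction.}
We view $D$ as $d$ lines in $\PP^2$. Fix $k$ with $3\le k<d$, and put $\alpha=k/d$, $u_P=\lceil\alpha m_P\rceil-1$ and $h=n_{f,\alpha}\ge0$. By Theorem~1 (or \cite[Theorem~3]{BS}), and by counting pairs of lines,
\[
2h=(k-1)(k-2)-\sum_Pu_P(u_P-1),\qquad\sum_Pm_P(m_P-1)=d(d-1).\tag{4.1.1}
\]
The condition $m\le(k-1)d/k$ says that $u_P\le k-2$ for all $P$. If it fails, then (4.1.1) gives $h\le0$, so $h=0$. The non-Fano arrangement has six triple points and no higher ones, so $h=0$ for $k=5$. From now on we assume
\[
h=0\quad\text{and}\quad u_P\le k-2\ \text{ for all }P,
\]
and show that we are in this exceptional case. The list of jumping coefficients then follows from Corollary~2, in which the sum for a point $P$ and $\alpha=j/m_P$ equals $j-1$.

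\sub{4.2. We have $\alpha>2/3$.}
Suppose $\alpha\le2/3$. Call $P$ \emph{heavy} if $u_P\ge2$. A heavy point has $m_P\ge4$. For a line $L$ of the arrangement, let $\sigma(L)$ be the sum of $u_P-1$ over the heavy points on $L$. Since $u_P<\alpha m_P$, (4.1.1) gives $(k-1)(k-2)\le\alpha\sum_L\sigma(L)$, that is,
\[
\alpha\sum_L\bigl(\sigma(L)-(k-3)\bigr)\ge2.\tag{4.2.1}
\]
A line with at most one heavy point has $\sigma(L)\le k-3$. By (4.2.1) there is a line $L$ with $\sigma(L)\ge k-2$, and it has $r\ge2$ heavy points. Let $b$ be the number of other lines which miss all these points. Summing $u_P-1<\alpha(m_P-1)-(1-\alpha)$ over them, we obtain
\[
\sigma(L)<\alpha(d-1-b)-r(1-\alpha)=k-1-\alpha b-(r-1)(1-\alpha).
\]
Hence $\sigma(L)=k-2$ and $\alpha b+(r-1)(1-\alpha)<1$. This forces $b=0$ and $r\le3$. So every other line passes through one of at most three points of $L$, and every point off $L$ has multiplicity at most 3. Thus every other line has at most one heavy point. The left side of (4.2.1) is then at most $\alpha$, a contradiction.

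\sub{4.3. We have $m\le2d/3$.}
Fix a point $P$, and put $s=d-m_P$ and $j=\lfloor\alpha s\rfloor$. Then $u_P=k-1-j$, so $1\le j\le s-1$. For $Q\ne P$, let $s_Q$ be the number of lines through $Q$ which miss $P$. We have $u_Q\le m_Q-1\le s_Q$ and $\sum_Qs_Q(s_Q-1)=s(s-1)$. So (4.1.1) gives
\[
2h\ge j(2k-3-j)-s(s-1).\tag{4.3.1}
\]
Suppose $m_P>2d/3$. Then $d>3s$, so $k\ge2s+1$ by (4.2), and $2k-3-j\ge3s$. Also $j\ge\lfloor2s/3\rfloor\ge2(s-1)/3$. Thus $2h\ge s(s-1)>0$, a contradiction.

\sub{4.4. We have $(d,k)=(7,5)$ or $(10,7)$.}
We use Langer's inequality \cite[Proposition~11.3.1]{Lan}: for $d$ complex lines in $\PP^2$ with no point of multiplicity greater than $2d/3$,
\[
M:=\sum_Pm_P\ge d(d+3)/3.
\]
By (4.1.1) this is equivalent to $\sum_Pm_P(4-m_P)\ge4d$. It is strict if $3\nmid d$, because $M$ is an integer.

Put $\varphi_P=\alpha m_P(\alpha m_P-1)-u_P(u_P-1)$. This is positive, since $\alpha m_P>u_P\ge1$. It equals $2\alpha(2\alpha-1)$ if $m_P=2$, and $(3\alpha-2)(3\alpha+1)\ge3(3\alpha-2)$ if $m_P=3$. Therefore
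\[
\varphi_P\ge\theta\,m_P(4-m_P)/4\quad\text{for all }P,\qquad\text{where }\theta=\min\{2\alpha(2\alpha-1),\,4(3\alpha-2)\}>0.
\]
Put $e=d-k$, so that $e\ge1$ and $d\ge3e+1$. By (4.1.1) and Langer's inequality,
\[
0=2h=2-3k+\alpha k+\alpha(1-\alpha)M+\sum_P\varphi_P\ \ge\ B:=2-2k+\frac{ke}3+\theta d.
\]
Thus $B\le0$, and $B<0$ if $3\nmid d$.

If $\theta=2\alpha(2\alpha-1)$, then $3dB=6d-ke(12-d)$. This is positive for $d\ge12$. For $4\le d\le11$ it decreases with $e$, and its values at $e=\lfloor(d-1)/3\rfloor$ are
\[
0,\ 2,\ 6,\ -8,\ 0,\ 12,\ 18,\ 42.
\]
The zeros occur for $d=4$ and $d=8$, and the value at $(d,e)=(7,1)$ is 12. So only $(d,k)=(7,5)$ is possible.

If $\theta=4(3\alpha-2)$, then $3B=(2e-3)(e-4)+(d-3e-1)(e+6)$. This is positive unless $d=3e+1$ and $e\in\{2,3,4\}$. For $e=4$ we have $B=0$ and $d=13$, which is excluded. So only $(7,5)$ and $(10,7)$ are possible.

\sub{4.5. The two remaining cases.}
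Let $(d,k)=(10,7)$, so that $m\le6$. A point of multiplicity 6 would give $2h\ge6$ by (4.3.1). For $m_P=2,3,4,5$ we have $u_P=1,2,2,3$. Hence $3u_P(u_P-1)\le m_P(m_P-1)$, with equality only for $m_P=3$. By (4.1.1) both sides have sum 90, so all singular points are triple. This is impossible, because each line meets nine others.

Let $(d,k)=(7,5)$, so that $m\le4$. A point of multiplicity 4 would give $2h\ge4$ by (4.3.1). By (4.1.1) there are then six triple points and three double points. Each line meets six others, so it contains an even number of double points. Hence the double points are the vertices of a triangle of lines of $D$. This triple of lines and the six concurrent triples form a Steiner triple system on seven elements, that is, a Fano plane. So the other four lines are in general position, and the triangle consists of the diagonals of the quadrilateral which they form. This configuration is unique up to projective equivalence, and it is the non-Fano arrangement. Theorem~2 is proved.

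\sub{4.6. Remark.}
For the Fano matroid and $k=5$, the formula (4.1.1) gives $h=-1$. So neither Theorem~2 nor the inequality $n_{f,\alpha}\ge0$ for $\alpha<1$ is a formal consequence of the matroid axioms and the formula. In the proof above, realizability over $\C$ entered through this inequality and that of Langer.

\section*{5. Proof of Theorem 3}

Let $\cS$ consist of $0$ and the intersections of nonempty families of the $W_i$. The data in Theorem~3 determine the poset $\cS$, the function $\gamma$, and the relations $V\subset W_i$. In this section a quantity is called \emph{combinatorial} if it is determined by those data.

\sub{5.1. Products.}
For $\lambda\in\R^\ell_{\ge0}$ and $V\in\cS$ put
\[
\cJ_\lambda=\cJ(\fa_1^{\lambda_1}\cdots\fa_\ell^{\lambda_\ell}),\qquad\lambda(V)=\sum_k\sum_{W_i\supset V}\lambda_ke_{ki}.
\]
By (1.1)(b), $\tX$ is a log resolution of this formal product, with divisor $\sum\lambda(V)E_V$. Take $c_V=\lfloor\lambda(V)\rfloor+1$ in (2.2). Then $\cF_0^n=\omega_{\tX}(-\sum\lfloor\lambda(V)\rfloor E_V)$. By (1.3) it has no higher cohomology, and its space of sections is $\cJ_\lambda\,dx_1\wedge\dots\wedge dx_n$.

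Take the coefficient of $y^nt^{j+n}$ in (2.2.1) for $V=0$. It shows that the part $(\cJ_\lambda)_j$ of degree $j$ is zero if $j+n\le\lambda(0)$. If $j+n>\lambda(0)$, its dimension is the coefficient of $y^{n-1}$ in $P_0(j+n)$. In that case Theorem~(2.1) and (3.2.1) give
\[
\dim(\cJ_\lambda)_j=\sum_{0<i_1<\dots<i_{n-1}<j+n}\varepsilon\bigl(\{V\in\cS\setminus\{0\}\mid i_{\gamma(V)}\le\lambda(V)\}\bigr).\tag{5.1.1}
\]

\sub{5.2. Sums.}
The following is a numerical form of the resolution of Jow and Miller \cite{JM}, with a direct proof. Let $\int d\chi_c$ denote integration against the Euler characteristic with compact support, so that an open cell of dimension $i$ has measure $(-1)^i$. Let $\fb,\fb'$ be nonzero homogeneous ideals, let $\fd=\fb+\fb'$, and let $\fc$ be a formal product of homogeneous ideals. We claim that for $\beta>0$
\[
\dim\cJ(\fc\,\fd^\beta)_j=-\int_{0<x<\beta}\dim\cJ\bigl(\fc\,\fb^x(\fb')^{\beta-x}\bigr)_j\,d\chi_c.\tag{5.2.1}
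\]
On a common log resolution, let $C$, $G$, $G+A$ and $G+B$ be the divisors of $\fc$, $\fd$, $\fb$ and $\fb'$. Then $A$ and $B$ are effective and disjoint. We can write
\[
\lfloor C+\beta G+xA+(\beta-x)B\rfloor=\lfloor C+\beta G\rfloor+A_x+B_x,
\]
where $A_x$ and $B_x$ are effective and supported on $A$ and $B$ respectively. With $\mathcal L=\cO(K_{Z/X}-\lfloor C+\beta G\rfloor)$, disjointness gives an exact sequence
\[
0\to\mathcal L(-A_x-B_x)\to\mathcal L(-A_x)\oplus\mathcal L(-B_x)\to\mathcal L\to0.
\]
By (1.3) it yields an exact sequence of graded modules
\[
0\to\cJ\bigl(\fc\,\fb^x(\fb')^{\beta-x}\bigr)\to\cJ(\fc\,\fb^x\fd^{\beta-x})\oplus\cJ\bigl(\fc\,\fd^x(\fb')^{\beta-x}\bigr)\to\cJ(\fc\,\fd^\beta)\to0.
\]
The divisor $A_x$ is a right continuous step function of $x$, and vanishes for small $x$. Half-open intervals have measure zero. So the dimension in degree $j$ of the first summand in the middle has integral $-\dim\cJ(\fc\,\fd^\beta)_j$. By symmetry the same holds for the second summand, and it holds for the last term. This proves (5.2.1).

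Let $\Delta=\{\lambda\in\R^\ell_{>0}\mid\sum\lambda_k=\alpha\}$. Induction on $\ell$ and Fubini's theorem for $\chi_c$ now give
\[
\dim\cJ(\fa^\alpha)_j=(-1)^{\ell-1}\int_\Delta\dim(\cJ_\lambda)_j\,d\chi_c.\tag{5.2.2}
\]
This is a finite signed sum over the cells cut out in $\Delta$ by the conditions $\lambda(V)\in\ZZ$. By (5.1) it is combinatorial. The ideals $\cJ(\fa^\alpha)$ are nested and homogeneous, so they jump exactly where their Hilbert functions do. This proves the assertions on $\fa$.

\sub{5.3. A resolution of $\fa$.}
Embed $X$ in $\PP^n=\PP(X\oplus\C)$. Let $Z_0\to\PP^n$ be the projective model (1.1) of the subspaces $0$ and $V\oplus\C$ for $V\in\cS$. Over $X$ it is $\tX$, and $\fa_k$ pulls back there to $\cO(-G_k)$, where $G_k=\sum_V\sum_{W_i\supset V}e_{ki}E_V$.

By \cite{Go}, the locally monomial ideal $\sum_k\cO(-G_k)$ becomes invertible after finitely many blow-ups of intersections of two boundary components. Each of these subdivides an edge of the dual complex, and gives the new component the sum of the two old coefficients. The ideal is invertible exactly when, on each simplex, one of the $G_k$ has coefficients at most those of all the others. So by (1.1)(a) a single sequence of blow-ups serves for all configurations with the given data. Fix such a sequence. We obtain $\pi:Z\to\PP^n$ with boundary $\sum E_j$, and a divisor $G=\sum N_jE_j$ such that $\fa\cO_Z=\cO_Z(-G)$ over $X$. The fiber $\pi^{-1}(0)$ is a union of components $E_j$. This set of components, the dual complex and the $N_j$ are combinatorial.

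We claim that all intersection numbers on $Z$ of the $E_j$ and the Chern classes of $Z$ are combinatorial. Each blow-up $\sigma:Z''\to Z'$ in the construction of $Z$ from $\PP^n$ has a smooth center of some codimension $r$ which is the zero scheme of a section of $\bigoplus_{i=1}^r\cO(A_i)$. For the blow-ups leading to $Z_0$ this is (1.1)(d), and for the later ones it is clear. The $A_i$ and the $E_j$ are combinations, with combinatorial coefficients, of the hyperplane class and the total transforms of the exceptional divisors. If $F$ is the exceptional divisor of $\sigma$, then
\[
c(Z'')=\sigma^*c(Z')\,(1+F)\prod_i\frac{1+\sigma^*A_i-F}{1+\sigma^*A_i},\qquad
\sigma_*\frac F{1+F}=\prod_i\frac{A_i}{1+A_i},
\]
see \cite[Lemma~1.3]{Al} and \cite[Corollary~4.2.2]{Fu}. By the projection formula, these identities reduce any such intersection number on $Z''$ to intersection numbers of the same kind on $Z'$, and finally on $\PP^n$. This proves the claim.

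The generators of $\fa$ define a base point free linear system on $\pi^{-1}(X)$. By Bertini's theorem, the divisor of $g\circ\pi$ there is $G+T$, where $T$ is smooth and transversal to all the strata. Hence $\cJ(g^\alpha)=\cJ(\fa^\alpha)$ for $\alpha<1$. Since $\cJ(g^{\alpha+1})=g\cJ(g^\alpha)$ and 1 is a jumping coefficient, the jumping coefficients of $g$ are combinatorial.

\sub{5.4. The spectrum of $g$.}
For a locally closed subvariety $\iota:U\to X$, let $\Psi(g,U)$ be the class of the stalk at $0$ of the nearby cycles $\psi_g\iota_!\Q_U$. It lies in the Grothendieck group of mixed Hodge structures with an automorphism of finite order. It is additive in $U$, and $\Psi(g,X)$ is the class of the Milnor cohomology. We must show that the virtual dimensions of the $\mathrm{Gr}^p_F$ of its eigenspaces are combinatorial.

For $V\in\bS$, let $V^\circ$ be the complement in $V$ of the smaller members of $\cS$. Then
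\[
\Psi(g,X)=\sum_{V\in\bS}\Psi(g|_V,V^\circ).
\]
The terms with $\fa|_V=0$ vanish. For the others, $g|_V$ is a general element of $\fa|_V$. This is an ideal of the same kind for the subspaces $W_i\cap V\ne V$, and its data are combinatorial. So it suffices to treat $\Psi(g,X^\circ)$.

The morphism $\pi$ is an isomorphism over $X^\circ$. Add $T$ to the family of the $E_j$, with multiplicity 1. For a set $I$ of indices, let $E_I=\bigcap_{j\in I}E_j$, and let $E_I^\circ$ be the complement in $E_I$ of the other components. We use the formula of Denef and Loeser \cite{DL}, in the form for open subsets given in \cite[Propositions~3.8 and~3.17]{GLM}:
\[
\Psi(g,X^\circ)=\sum_I\bigl(1-[\Q(-1)]\bigr)^{\#I-1}\sum_i(-1)^i\bigl[H^i_c(\widetilde E_I^\circ,\Q)\bigr].
\]
Here $I$ runs over the sets which contain the index of a component of $\pi^{-1}(0)$ and satisfy $N_j>0$ for all $j\in I$. The variety $\widetilde E_I^\circ$ is an unramified cyclic cover of $E_I^\circ$ of degree $N_I=\gcd_{j\in I}N_j$. It is given locally by $w^{N_I}\eta=1$, where $g\circ\pi=\eta\prod_{j\in I}x_j^{N_j}$ and $x_j$ is an equation of $E_j$.

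By Poincar\'e duality we may use ordinary cohomology instead. Its eigenspaces are the cohomology groups of unitary local systems of rank one on $E_I^\circ$, indexed by $a\in\ZZ/N_I$. With a suitable indexing, their monodromy around $E_I\cap E_j$ is $\exp(2\pi iaN_j/N_I)$. Let $\mathcal L$ be the Deligne extension of one of them to the smooth projective variety $E_I$, with residues $r_j\in[0,1)$. The $r_j$ are determined by the monodromy, and $c_1(\mathcal L)=-\sum_{j\notin I}r_j[E_I\cap E_j]$. By \cite{EV}, the piece $\mathrm{Gr}^p_FH^{p+q}$ of the eigenspace is
\[
H^q\bigl(E_I,\Omega^p_{E_I}(\log(E_I\setminus E_I^\circ))\otimes\mathcal L\bigr).
\]
Apply the Hirzebruch--Riemann--Roch theorem, the residue sequence and adjunction. They express the Euler characteristic of this bundle as the integral over $E_I$ of a polynomial in the $E_j$ (including $T$) and the Chern classes of $Z$, with combinatorial coefficients. On each component of $\pi^{-1}(0)$ we have $T\sim-G$, so $T$ can be eliminated, also when its index belongs to $I$. The result is combinatorial by (5.3). This completes the proof of Theorem~3.

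\sub{5.5. Remark.}
Theorem~3 does not extend to intersections of the ideals $I_i$. Take six lines through $0$ in $\C^3$, no three of them coplanar, and let $\fa$ be the ideal of their union. The first jumping coefficient of $\fa$ is 1 if the lines are general, and $4/3$ if they lie on an irreducible quadric cone, see Teitler \cite{Te}.

\end{document}
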